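\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Poi}{\mathrm{Poi}}

\title{Normalizing constants and degeneracy in ERGMs\\ with arbitrary functions of degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The normalizing constant of an Exponential Random Graph Model with sufficient statistic $\sum_j f(d_j)$ is approximated by a one dimensional integral, uniformly over all functions $f$ and all edge parameters. For an even number of vertices the relative error tends to zero. For either parity, a one dimensional optimization gives the log normalizing constant up to a polylogarithmic additive error. It follows that Mukherjee's limit formula for sparse models holds for every $f$, that sparsity is lost at the growth rate $\frac12 i\log i$, and that $f(i)=o(i\log i)$ is necessary as well as sufficient for non-degeneracy. The weights of coexisting sparse phases are also computed.
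\end{abstract}

\section{Introduction}

An Exponential Random Graph Model (ERGM) is called degenerate when some parameter values push its mass onto an unrepresentative family of graphs, such as the nearly complete ones \cite{H,SPRH}. Mukherjee \cite{M} studied this for sparse models whose sufficient statistic is the sum of a function $f$ over the degrees. His main theorem \cite[Theorem 1.4]{M} finds the log normalizing constant up to $o(n)$, and places the degree distribution near a finite set of laws. It assumes that $f(i)=o(i\log i)$ or that $f$ is non-increasing. He suggests that $\limsup f(i)/(i\log i)=0$ may be enough, and leaves growth of order $i\log i$ open.

This paper removes the hypothesis on $f$. Both $f$ and the edge parameter may depend on $n$ in any way, so the graph may be sparse, dense, or of intermediate density. Moreover, the approximation is for the normalizing constant itself, and not only for its logarithm.

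\subsection{Outline of the paper}

Section \ref{s:eg} sets up the model, and Section \ref{s:main} states the results and compares them with earlier work. Section \ref{s:ex} works out some examples. The proofs are in Section \ref{s:pf}. They use known formulas for the number of graphs with nearly equal degrees. The main new tool is Lemma \ref{l:comp}, which bounds the number of graphs with an arbitrary degree sequence. The theorems are deduced in Section \ref{s:thm}, and the lemmas are proved in Section \ref{s:lem}.

\subsection{Examples}\label{s:eg}

\begin{defn}
Let $\cG_n$ be the set of simple graphs on $\{1,\dots,n\}$, and put $k:=n-1$ and $N:=\binom n2$. For $G\in\cG_n$ let $d_j(G)$ be the degree of $j$, let $E(G)$ be the number of edges, and put $\mu_n^G[\psi]:=\frac1n\sum_j\psi(d_j(G))$. For $f:\N_0\to\R$ with $f(0)=0$, $0<\beta<n$ and $p:=\beta/n$, the model is
\[
\Q_{n,\beta,f}(G):=p^{E(G)}(1-p)^{N-E(G)}\exp\Big\{\sum_{j=1}^nf(d_j(G))-Z_n(\beta,f)\Big\}.
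\]
\end{defn}

The geometrically weighted degree statistic of \cite{SPRH} has $f(i)=\theta(e^{-\alpha i}-1)$, and is covered by \cite{M}. The function $f(i)=\theta\log i!$ with $\theta>0$ is not covered. Neither are general combinations of star counts, $f(i)=\sum_{r\ge1}\theta_{r,n}\binom ir$. It is convenient to absorb both $\beta$ and $f$ into one vector of weights.

\begin{defn}
For a nonzero vector $w=(w_0,\dots,w_k)$ of non-negative reals, put
\[
W_n:=\sum_{G\in\cG_n}\prod_{j=1}^nw_{d_j(G)},\qquad P(t):=\sum_{i=0}^k\binom kiw_i\sin^it\,\cos^{k-i}t .
\]
The choice $w_i=e^{f(i)}p^{i/2}(1-p)^{(k-i)/2}$ gives $W_n=e^{Z_n(\beta,f)}$. Let $\|P\|:=\max_{[0,\pi/2]}P=\max_\R|P|$, and
\[
\kappa(t):=\exp\Big\{\frac14-\frac14\Big(2+\frac{P''(t)}{kP(t)}\Big)^2\Big\},\qquad A_n:=n\int_0^{\pi/2}P(t)^n\,dt,
\]
with $\kappa:=0$ where $P=0$. For $0<t<\pi/2$ let $\nu_t$ be the law on $\{0,\dots,k\}$ proportional to the terms of $P(t)$.
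\end{defn}

\subsection{Statement of main results}\label{s:main}

\begin{thm}\label{t:main}
\begin{enumerate}
\item[(a)] As $n\to\infty$, uniformly over all $w$,
\[
W_n=\frac n{\sqrt{2\pi}}\int_{-\pi/2}^{\pi/2}P(t)^n\kappa(t)\,dt+o(A_n).
\]
For even $n$ the first term is of order $A_n$, so the relative error tends to $0$ uniformly.
\item[(b)] Take a sequence of weights with $\liminf W_n/A_n>0$, which is automatic for even $n$. Suppose that for each $K$ the points within $K/n$ of $\{0,\pi/2\}$ contribute $o(A_n)$ to $A_n$. Let $G$ have law proportional to $\prod_jw_{d_j(G)}$. Then the law of its degree sequence is within $o(1)$, in total variation, of the law proportional to
\[
1\Big\{\sum_jd_j\text{ even}\Big\}\int_0^{\pi/2}P(t)^n\kappa(t)\prod_{j=1}^n\nu_t(d_j)\,dt .
\]
\end{enumerate}
\end{thm}

For odd $n$ the two halves of the integral in (a) can cancel. This reflects a real obstruction, since some vertex must have even degree, however small its weight. The next theorem accounts for that vertex.

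\begin{thm}\label{t:log}
There are absolute constants $c,C>0$ such that the following hold for all large $n$ and all $w$.
\begin{enumerate}
\item[(a)] $W_n\le Cn\|P\|^n$. If $n$ is even, then also $W_n\ge c\|P\|^n$.
\item[(b)] Let $n$ be odd. Put $X:=P\sin t+k^{-1}P'\cos t$, $Y:=P\cos t-k^{-1}P'\sin t$, and
\[
T:=\max_{0\le t\le\pi/2}\ \max_{i\text{ even}}\binom kiw_iX(t)^iY(t)^{k-i}.
\]
Then $e^{-C(\log n)^{12}}\,T\le W_n\le n^8\,T$.
\end{enumerate}
\end{thm}

We now return to the setting of \cite{M}, in which $\beta$ and $f$ are fixed.

\begin{defn}
For $u\ge0$ let $Z(u,f):=\log\sum_iu^ie^{f(i)}/i!\in[0,\infty]$. When this is finite, let $\sigma_{u,f}$ be the law on $\N_0$ proportional to the terms of the series. Put
\[
\Psi(u):=Z(u,f)-\frac{u^2}{2\beta}-\frac\beta2,\qquad J(\beta,f):=\sup_{u\ge0}\Psi(u),\qquad\beta_c(f):=\liminf_{i\to\infty}\,i\,e^{-1-2f(i)/i}.
\]
\end{defn}

This $J$ agrees with the one in \cite{M}. The function maximized there is $Z(u,f)-m\log u+\frac m2\log(m\beta)-\frac{m+\beta}2$, where $m$ is the mean of $\sigma_{u,f}$. It is at least $\Psi(u)$ because $x\log x\ge x-1$, and at most $\Psi(\sqrt{\beta m})$ by Jensen's inequality.

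\begin{thm}\label{t:fixed}
Fix any $f:\N_0\to\R$ with $f(0)=0$ and any $\beta>0$. Write $J=J(\beta,f)$, and let $G\sim\Q_{n,\beta,f}$.
\begin{enumerate}
\item[(a)] $\frac1nZ_n(\beta,f)\to J\in(-\infty,\infty]$.
\item[(b)] Suppose $\limsup_{u\to\infty}\Psi(u)<J<\infty$, which holds if $\beta<\beta_c(f)$. Then $\Psi$ has finitely many maximizers $u_l$, all positive. The mean of $\sigma_{u_l,f}$ is $x_l:=u_l^2/\beta$; let $v_l$ be its variance. Write $J-\Psi(u)\sim\gamma_l(u-u_l)^{2q_l}$ as $u\to u_l$, let $q:=\max_lq_l$, and put
\[
C_l:=\sqrt{\frac2{\pi\beta}}\;\frac{\Gamma(1+\frac1{2q_l})}{\gamma_l^{1/(2q_l)}}\,\exp\Big\{\frac14-\frac{v_l^2}{4x_l^2}+\frac{\beta-v_l}2-\frac{(x_l-\beta)^2}4\Big\}.
\]
Then
\[
e^{Z_n(\beta,f)}\sim e^{nJ}\,n^{\frac12-\frac1{2q}}\sum_{l:\,q_l=q}C_l .
\]
Let $\Lambda$ be chosen from $\{l:q_l=q\}$ with probabilities proportional to $C_l$. If $\psi$ is integrable under $\sigma_{u,f}$ for some $u>\max_lu_l$, then $\mu_n^G[\psi]$ converges in distribution to $\sigma_{u_\Lambda,f}[\psi]$.
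\item[(c)] Suppose that $J=\infty$, which holds if $\beta>\beta_c(f)$, or that $J$ is not attained. Then $E(G)/n\to\infty$ in probability.
\end{enumerate}
\end{thm}

\begin{cor}\label{c:deg}
Fix $\beta>0$. Case (b) holds if $\limsup f(i)/(i\log i)<\frac12$, and case (c) holds if this limit superior exceeds $\frac12$. The following are equivalent:
\begin{enumerate}
\item[(i)] $f(i)=o(i\log i)$;
\item[(ii)] $\lim\frac1nZ_n(\beta,\theta f)<\infty$ for every $\theta\in\R$;
\item[(iii)] $E(G)/n$ is tight under $\Q_{n,\beta,\theta f}$ for every $\theta\in\R$.
\end{enumerate}
\end{cor}

\begin{remark}
The limit laws in case (b) have all exponential moments finite, even when $f$ is of order $i\log i$. So the power laws anticipated in \cite[Remark 1.6]{M} do not occur there. Also, the graph is sparse under $\Q_{n,\beta,\theta f}$ when $f(i)=5\log i!$ and $0<\theta<1/10$. Hence the growth hypothesis in the complete graph result \cite[Theorem 1.7(b)]{M} has to involve $\theta$.
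\end{remark}

\begin{remark}
Besides \cite{M}, the closest results are the following. Grimmett and Janson \cite{GJ} use the function $\Psi$ for $e^f$ the indicator of a fixed set, and leave the selection among several maximizers open. De Panafieu and Ramos \cite{PR} give exact asymptotics with fixed degree constraints or weights, when the number of edges is prescribed and linear in $n$. Leading order results are known for dense models with subgraph counts \cite{CD}, and for sparse models with a two-star penalty and a triangle term \cite{LLL}.

Several ingredients used here come from elsewhere. The polynomial $P$ arises from the rotations in \cite{BC}, and integrals of its powers count edge-coloured regular multigraphs \cite{BMW}. For Erd\H os--R\'enyi graphs, a mixture like that in Theorem \ref{t:main}(b) is due to McKay and Wormald \cite{MW97}. Comparing degree sequences by moving one end of an edge is a standard device, central to \cite{LW}. Lemma \ref{l:crude} adapts an entropy argument of Barvinok \cite{B} for $0$-$1$ matrices.
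\end{remark}

\subsection{Scope for future work}

Parts (b) and (c) of Theorem \ref{t:fixed} omit one case, in which $J$ is finite, is attained, and equals $\limsup_{u\to\infty}\Psi(u)$. This can happen only at $\beta=\beta_c(f)$. Part (a) and Theorems \ref{t:main} and \ref{t:log} still apply there, but we give no criterion for sparsity in terms of $\Psi$. We have not tried to find a rate in Theorem \ref{t:main}, or the best power of $\log n$ in Theorem \ref{t:log}(b).

\section{Some examples}\label{s:ex}

\subsection{Sharpness of Theorem \ref{t:log}(a)}

For $f=0$ we have $W_n=\|P\|=1$, so the lower bound has the right order. For $w_i=\int_0^{\pi/2}\sin^is\,\cos^{k-i}s\,ds$ we have $P(t)=\int_0^{\pi/2}\cos^k(t-s)\,ds$. On $[\pi/8,3\pi/8]$ this equals $\|P\|$ up to an exponentially small relative error. By Theorem \ref{t:main}, $W_n$ is of order $n\|P\|^n$ for even $n$, so the upper bound also has the right order.

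\subsection{Factorial model}

Let $f(i)=\frac12\log i!$, for which $\beta_c(f)=1$. The graph is sparse for $\beta<1$, and is not sparse for $\beta>1$. At $\beta=1$, write $\lambda=\sin^2t$ and $\Bin_\lambda(i):=\binom ki\lambda^i(1-\lambda)^{k-i}$. Then
\[
P(t)=\sum_i\Big\{(1-1/n)^{k-i}\prod_{j\le i}(1-j/n)\Big\}^{1/2}\Bin_\lambda(i)^{1/2}\le C(1+n\lambda)^{1/4}e^{-cn\lambda^2}.
\]
For $n\lambda=z\sqrt n$, the local limit theorem gives $P(t)\sim n^{1/8}(8\pi z)^{1/4}e^{-1/2-z^2/4}$, which is largest at $z=1/\sqrt2$. Thus, along even $n$, we get $Z_n=\frac18n\log n+O(n)$, and the average degree is asymptotic to $\sqrt{n/2}$ in probability.

\section{Proofs of main results}\label{s:pf}

Throughout, $n$ is large. The letters $c,C$ denote positive constants, which are absolute except in the proof of Theorem \ref{t:fixed}. Taking complements of graphs exchanges $i$ with $k-i$, and $t$ with $\pi/2-t$. We call this \emph{symmetry}.

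\begin{defn}
Put $L:=(\log n)^2$. For $0<\lambda<1$ put
\[
\Delta_\lambda:=L\sqrt{1+k\lambda(1-\lambda)},\qquad I_\lambda(i):=\frac i2\log\frac i{k\lambda}+\frac{k-i}2\log\frac{k-i}{k(1-\lambda)}.
\]
Let $\cD_m$ be the set of $\bd\in\{0,\dots,k\}^n$ with sum $2m$, and let $g(\bd)$ be the number of graphs with degree sequence $\bd$. For $\bd\in\cD_m$ write $\lambda=m/N$ and $\bar d=k\lambda$, and put
\[
B_m:=\frac{\binom Nm}{\binom{2N}{2m}},\qquad\rho(\bd):=\frac{g(\bd)}{B_m\prod_j\binom k{d_j}},\qquad R(\bd):=\frac{\sum_j(d_j-\bar d)^2}{k^2\lambda(1-\lambda)}.
\]
Call $\bd$ \emph{balanced} if $\max_j|d_j-\bar d|\le3\Delta_\lambda$. The two sequences with $m\in\{0,N\}$ have $\rho=1$ and count as balanced. Sequences with odd sum are given $\rho=0$.
\end{defn}

Let $H$ be the binary entropy function. The standard bounds $e^{rH(s/r)}/(r+1)\le\binom rs\le e^{rH(s/r)}$ give
\begin{equation}\label{e:B}
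\frac{\lambda^m(1-\lambda)^{N-m}}{N+1}\le B_m\le(2N+1)\lambda^m(1-\lambda)^{N-m}.
\end{equation}
The upper bound is for $\lambda=m/N$, while the lower bound holds for every $\lambda\in[0,1]$. Bernstein's bound on the binomial rate function is $2I_\lambda(i)\ge x^2/(2k\lambda(1-\lambda)+2x/3)$, where $x=|i-k\lambda|$. It gives
\begin{equation}\label{e:I}
I_\lambda(i)\ge L/2\qquad\text{if }|i-k\lambda|>\Delta_\lambda .
\end{equation}

We use two enumeration results. Part (i) is \cite[Corollary 1.5]{LW}, which completes the work of \cite{MW90,MW91}. Part (ii) is from \cite{McK}.

\begin{thm}\label{t:enum}
There is an absolute constant $\epsilon_0\in(0,1)$ such that the following hold for $\bd\in\cD_m$ as $n\to\infty$.
\begin{enumerate}
\item[(i)] If $\min(m,N-m)\to\infty$ and $\max_j|d_j-\bar d|=o(n^{\epsilon_0}\min(\bar d,k-\bar d)^{1/2})$, then $\rho(\bd)\sim e^{(1-R(\bd)^2)/4}$.
\item[(ii)] If $m\to\infty$ and $\max_jd_j=o(m^{1/4})$, then
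\[
g(\bd)\sim\frac{(2m-1)!!}{\prod_jd_j!}\exp\Big\{\frac14-\frac14\Big(\frac{\sum_jd_j^2}{2m}\Big)^2\Big\}.
\]
\end{enumerate}
\end{thm}

The theorems will follow from three lemmas.

\begin{lem}\label{l:bal}
Let $\bd\in\cD_m$ be balanced.
\begin{enumerate}
\item[(a)] $\rho(\bd)\le2$.
\item[(b)] If $L^5\le m\le2N/3$, then $\rho(\bd)\ge e^{-CL^4}$.
\item[(c)] Suppose $m\to\infty$, $m\le2N/3$ and $R(\bd)=O(1)$. If $\bar d\le n^{-\epsilon_0}$, suppose also that $\max_jd_j=o(m^{1/4})$. Then $\rho(\bd)=e^{(1-R(\bd)^2)/4}+o(1)$.
\end{enumerate}
\end{lem}

\begin{lem}\label{l:comp}
For $0<m<N$, $\lambda=m/N$ and every $\bd\in\cD_m$,
\[
\rho(\bd)\le2\exp\Big\{\frac12\sum_{j:\,|d_j-\bar d|>\Delta_\lambda}I_\lambda(d_j)\Big\}.
\]
\end{lem}

\begin{lem}\label{l:P}
Suppose $\|P\|=1$, and put $a_i:=\binom kiw_i$.
\begin{enumerate}
\item[(a)] $\sum_ia_ix^iy^{k-i}\le(x^2+y^2)^{k/2}$ for $x,y\ge0$. In particular $\sum_ia_in^{-i/2}\le2$.
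\item[(b)] On $\R$ we have $|P^{(r)}|\le e\,r!\,k^{r/2}$ and $(P')^2\le Ck(1-P)$. Also $c\le A_n\le2n$.
\item[(c)] Let $0<t<\pi/2$, $\lambda=\sin^2t$ and $D\sim\nu_t$. Put $\xi:=D-k\lambda$ and $\chi:=\frac{\xi^2-(1-2\lambda)\xi}{k\lambda(1-\lambda)}$. Then, wherever the denominators are nonzero,
\[
\frac{P(-t)}{P(t)}=\E(-1)^D,\qquad\frac{P'(t)}{P(t)}=\frac{\E\xi}{\sin t\cos t},\qquad2+\frac{P''(\pm t)}{kP(\pm t)}=\frac{\E[(\pm1)^D\chi]}{\E(\pm1)^D}.
\]
\item[(d)] In the same notation, $\sum_{i:\,|i-k\lambda|>\Delta_\lambda}P(t)\nu_t(i)e^{I_\lambda(i)/2}\le ne^{-L/4}$.
\end{enumerate}
\end{lem}

We also record an identity. Since $B_m=(2m-1)!!\,(2N-2m-1)!!/(2N-1)!!$, we have
\begin{equation}\label{e:conf}
\rho(\bd)=\frac{g(\bd)\prod_jd_j!}{(2m-1)!!}\cdot\frac{\prod_{l=0}^{m-1}(2N-1-2l)}{\prod_jk(k-1)\cdots(k-d_j+1)}.
\end{equation}
The first factor is the probability that a random pairing of half-edges gives a simple graph, so it is at most $1$. If $\bd$ is balanced and $\bar d\le n^{-\epsilon_0}$, the second factor is $e^{O(L\bar d)}=1+o(1)$.

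\subsection{Proofs of Theorems \ref{t:main}, \ref{t:log}, \ref{t:fixed} and Corollary \ref{c:deg}}\label{s:thm}

\begin{proof}[Proof of Theorem \ref{t:main}]
Normalize $\|P\|=1$. It suffices to treat an arbitrary sequence of weights, and we may pass to subsequences.

\emph{Step 1: unbalanced sequences.} Fix $0<m<N$, and choose $t$ with $\sin^2t=m/N$. By \eqref{e:B}, the graphs with degree sequence $\bd\in\cD_m$ have total weight at most $(2N+1)\rho(\bd)\prod_jP(t)\nu_t(d_j)$. Put $\epsilon=ne^{-L/4}$. By Lemmas \ref{l:comp} and \ref{l:P}(d), the unbalanced sequences of all $\cD_m$ together have weight at most
\[
N\cdot2(2N+1)\cdot n\epsilon(1+\epsilon)^{n-1}=o(1).
\]
The beta integral gives $B_m=2c_n\int_0^{\pi/2}\sin^{2m}t\,\cos^{2N-2m}t\,dt$, where $c_n^{-1}:=\int_{-\pi/2}^{\pi/2}\cos^{2N}t\,dt\sim\sqrt{2\pi}/n$. Hence
\begin{equation}\label{e:mix}
g(\bd)\prod_jw_{d_j}=2c_n\,\rho(\bd)\int_0^{\pi/2}P(t)^n\prod_j\nu_t(d_j)\,dt .
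\end{equation}
Let $\rho^*:=\rho\,1\{\text{balanced}\}\le2$, and let $\E_t$ refer to i.i.d.\ $d_j\sim\nu_t$. Then $W_n=2c_n\int_0^{\pi/2}P^n\,\E_t\rho^*\,dt+o(1)$. So the formula in (a) amounts to $n\int_0^{\pi/2}F=o(A_n)$, where
\[
F(t):=2P(t)^n\E_t\rho^*-P(t)^n\kappa(t)-P(-t)^n\kappa(-t),\qquad|F|\le7P^n .
\]

\emph{Step 2: away from the endpoints.} Let $t=t_n$ satisfy $y:=n\sin t\cos t\to\infty$ and $P(t)^n\ge y^{-2}$. We claim that
\begin{equation}\label{e:bulk}
\E_t\Big|\rho^*-\kappa(t)1\Big\{\sum_jd_j\text{ even}\Big\}\Big|\to0\qquad\text{and}\qquad F(t)=o(P(t)^n).
\end{equation}
By symmetry take $t\le\pi/4$. Use the notation of Lemma \ref{l:P}(c), and put $\mu:=k\lambda\asymp y^2/n$. Then $n\mu\to\infty$ and $1-P(t)\le2n^{-1}\log y=o(\min(1,\mu))$. Parts (b) and (c) of that lemma give $\E\xi=o(\min(\mu,\sqrt\mu))$. Part (a) gives, for $|s|\le1$,
\[
P(t)\,\E e^{s\xi}\le e^{-s\mu}(1-\lambda+\lambda e^{2s})^{k/2}\le e^{3\mu s^2}.
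\]
With $s=\min(1,\mu^{-1/2})$ we get $\E\cosh(s\xi)-1\le C\min(1,\mu)$. Therefore
\begin{equation}\label{e:mom}
\E\xi^{2r}\le C(\mu+\mu^r),\qquad r=1,2,3 .
\end{equation}
Chebyshev's inequality now gives $\bar d=\mu+o_P(\min(\mu,\sqrt\mu))$ and $\frac1n\sum_j(d_j-\mu)^2=\E\xi^2+o_P(\mu)$. Thus $R(\bd)=\E\chi+o_P(1)$, and $\E\chi=O(1)$. By Lemma \ref{l:P}(d), with high probability all $d_j$ are within $\Delta_\lambda$ of $\mu$, so that $\bd$ is balanced if its sum is even. If $\mu\le1$, then \eqref{e:mom} also gives $\max_jd_j=O_P((n\mu)^{1/6})$. Lemma \ref{l:bal}(c) and bounded convergence prove the first claim.

The sum of the $d_j$ is even with probability $\frac12\{1+(P(-t)/P(t))^n\}$. For the second claim it is therefore enough to show that $\kappa(-t)-\kappa(t)\to0$ when $|\E(-1)^D|^n$ stays away from $0$. In that case one parity class has $\nu_t$-probability $O(1/n)$. By Cauchy--Schwarz and \eqref{e:mom}, this class contributes $O(\sqrt{(1+1/\mu)/n})=o(1)$ to $\E|\chi|$. Lemma \ref{l:P}(c) now completes the proof of \eqref{e:bulk}.

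The points of $[K/n,\pi/2-K/n]$ with $P^n<y^{-2}$ contribute $O(1/K)$ to $A_n$. Since $A_n\ge c$, we conclude that
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\frac n{A_n}\int_{K/n}^{\pi/2-K/n}|F|=0 .
\]

\emph{Step 3: the endpoints.} By symmetry it remains to show, along a subsequence, that
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\frac n{A_n}\Big|\int_0^{K/n}F\Big|=0 .
\]
This is clear if $A_n\to\infty$, or if $\sup_{[0,K/n]}P^n\to0$ for every $K$. So assume that $A_n$ is bounded, and that $P(y_n/n)\ge1-O(1/n)$ for a bounded sequence $y_n\ge0$. For bounded $y$, Lemma \ref{l:P}(b) gives
\[
P(y/n)=w_0+\frac{kw_1y}n+\frac{P''(0)y^2}{2n^2}+O(n^{-3/2}),\qquad P''(0)=k(k-1)w_2-kw_0=O(n).
\]
As $P((y_n+1)/n)\le1$, each of $w_1$, $1-w_0$ and $w_2$ is $O(1/n)$. Pass to a subsequence with $w_0^n\to\omega>0$, $nw_1\to a$ and $nw_2\to b$. Then, locally uniformly in $y\in\R$,
\[
P(y/n)^n\to\omega e^{ay-(1-b)y^2/2},\qquad\kappa(y/n)\to e^{-b/2-b^2/4}.
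\]
Boundedness of $A_n$ forces $b<1$. Letting $n\to\infty$ and then $K\to\infty$,
\begin{equation}\label{e:end}
c_n\int_{-K/n}^{K/n}P^n\kappa\ \longrightarrow\ \frac\omega{\sqrt{1-b}}\exp\Big\{\frac{a^2}{2(1-b)}-\frac b2-\frac{b^2}4\Big\}.
\end{equation}

For fixed $y>0$, Lemma \ref{l:P}(a) gives $\nu_{y/n}([3,k])=O(n^{-3/2})$. The numbers of ones and twos among the $d_j$ converge to independent Poisson variables with means $ay$ and $by^2/2$. Let $g_{r,s}$ count the graphs on $r$ given vertices of degree one and $s$ given vertices of degree two, and write $2m=r+2s$. By \eqref{e:conf}, $\rho^*$ tends to $2^sg_{r,s}/(2m-1)!!$ on the corresponding sequences. Thus
\[
P(y/n)^n\,\E_{y/n}\rho^*\to\omega e^{-y^2/2}\sum_{r\text{ even},\,s}g_{r,s}\frac{a^rb^s}{r!\,s!}\,\frac{y^{2m}}{(2m-1)!!}.
\]
The graphs counted by $g_{r,s}$ are unions of paths and cycles. So the same iterated limit of $2c_n\int_0^{K/n}P^n\,\E_t\rho^*$ is
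\[
\omega\sum_{r,s}g_{r,s}\frac{a^rb^s}{r!\,s!}=\omega\exp\Big\{\frac{a^2}{2(1-b)}+\sum_{l\ge3}\frac{b^l}{2l}\Big\}.
\]
This equals the limit in \eqref{e:end}, which proves the formula in (a).

By Lemma \ref{l:P}(b), $\kappa\ge c$ wherever $P\ge1/2$, and the other points contribute $O(n2^{-n})$ to $A_n$. For even $n$ the integrand in (a) is non-negative, so the first term has order $A_n$.

For (b), Step 1, \eqref{e:bulk} and the assumption on the endpoints show that the measure \eqref{e:mix} is within $o(A_n)$, in $\ell^1$, of $2c_n$ times the measure in the statement. Its total mass $W_n$ has order $A_n$, so (b) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:log}]
Part (a) follows from Theorem \ref{t:main}(a) and Lemma \ref{l:P}(b).

For (b), normalize $\|P\|=1$ and write $a_i=\binom kiw_i\le2n^{i/2}$. Differentiation shows that $X$ and $Y$ are the polynomials $P$ of the weights $(w_1,\dots,w_k)$ and $(w_0,\dots,w_{k-1})$ on $k$ vertices. Both are at most $2$, by Lemma \ref{l:P}(b). For $1\le d\le k$,
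\begin{equation}\label{e:XY}
\text{the term of $Y$ containing $w_d$ is $\tfrac{k-d}d\tan t$ times that of $X$.}
\end{equation}
Let $W^{(i)}$ be the weighted count of graphs on $k$ vertices, when $i$ given vertices use the weights of $X$ and the others use those of $Y$. The graphs in $\cG_n$ with $d_n=i$ have total weight $a_iW^{(i)}$. Some vertex has even degree, so
\begin{equation}\label{e:odd}
\sum_{i\text{ even}}a_iW^{(i)}\le W_n\le n\sum_{i\text{ even}}a_iW^{(i)}.
\end{equation}

We first note that
\begin{equation}\label{e:T}
T\ge w_0^n,\qquad\text{and}\qquad T\ge a_in^{-k}\ \text{ for every even }i .
\end{equation}
The first bound comes from $i=t=0$. At a maximizer $t_0$ of $P$ we have $X=\sin t_0$ and $Y=\cos t_0$, which gives the second bound if both are at least $1/n$. If $\sin t_0<1/n$, then $w_0=P(0)\ge1-C/n$, so $T\ge c\ge a_in^{-k}$. The case $\cos t_0<1/n$ is symmetric.

Put $\epsilon:=e^{-L/5}$, $\mathcal T:=[1/n,\pi/2-1/n]$ and $\tilde T_i(t):=a_i(X+\epsilon)^i(Y+\epsilon)^{k-i}$. We claim that for even $i$ and $t\in\mathcal T$,
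\begin{equation}\label{e:small}
\tilde T_i(t)\le T/n\qquad\text{if $i>0$ and $X\le n^{-6}$, or if $i<k$ and $Y\le n^{-6}$.}
\end{equation}
By symmetry consider the first case. If $Y\le n^{-2}$, use the second bound in \eqref{e:T}. Otherwise \eqref{e:XY} gives $Y\le w_0+n^2X$, so $w_0\ge n^{-2}/2$ and $Y+\epsilon\le w_0(1+4n^{-2})$. Since $i\ge2$, this gives $\tilde T_i(t)\le4w_0^k(4n^{-7/2})^i\le w_0^n/n$, as required.

\emph{Upper bound.} Apply \eqref{e:B} and Lemmas \ref{l:comp} and \ref{l:P}(d) on $k$ vertices, and sum over the number of edges. This gives $a_iW^{(i)}\le Cn^4\max_{[0,\pi/2]}\tilde T_i$. Moving $t$ to the nearest point of $\mathcal T$ multiplies each of $X,Y$ by at least $1-1/n$, so we may restrict to $\mathcal T$ at the cost of a constant. There $\tilde T_i\le2T$, either by \eqref{e:small} or because $\epsilon$ is negligible. Now use \eqref{e:odd}.

\emph{Lower bound.} Suppose $T>0$, and let $(i,t)$ attain it. If $i\in\{0,k\}$, apply part (a) on $k$ vertices. If $t\in\{0,\pi/2\}$, then $X^iY^{k-i}$ is the weight of the empty or complete graph in $W^{(i)}$. So assume $0<i<k$ and, by symmetry, $0<t\le\pi/4$.

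Let $\nu^X,\nu^Y$ be the laws $\nu_t$ of $X,Y$. Take independent $D_1,\dots,D_k$, of which $i$ have law $\nu^X$ and the others have law $\nu^Y$, and let $S$ be their sum. By \eqref{e:B} and \eqref{e:odd},
\[
W_n\ge n^{-2}\,T\,\E\rho(D_1,\dots,D_k).
\]
Put $\Sigma:=k(k-1)\sin^2t$. Since $t$ maximizes $X^iY^{k-i}$, the derivative formulas of Lemma \ref{l:P}(c), in degree $k(k-1)$, give $\E S=\Sigma$ and $\operatorname{Var}S\le2\Sigma$. Since $i$ and $k-i$ are even, $S$ is even with probability at least $1/2$. There are three cases.

If $\Sigma\ge L^6$, then $t\in\mathcal T$, and $X,Y\ge n^{-6}$ by \eqref{e:small}. By Lemma \ref{l:P}(d) and Chebyshev's inequality, Lemma \ref{l:bal}(b) applies with probability at least $1/2-o(1)$. Hence $\E\rho\ge e^{-CL^4}$.

If $\Sigma<L^6$ and $i\ge k/2$, then $\nu^X(0)\ge1-2L^6/k$. By \eqref{e:XY}, $\nu^Y(\{0,1\})\ge1-3L^6/k$. So all $D_j$ are at most $1$ with probability at least $e^{-CL^6}$. Given this, $S$ is even with probability at least $1/2$, and then $\rho\ge1$ by \eqref{e:conf}.

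If $\Sigma<L^6$ and $i<k/2$, then $\nu^Y$ has mean at most $2\Sigma/k$, so $w_0\ge(1-2L^6/k)Y$. Also $Y\ge n^{-2}/2$, by \eqref{e:T} and $X\le2$. By \eqref{e:XY}, the terms of $X$ with $d\le k/2$ sum to at most $4tY$. The other terms are exponentially small, since $a_d\le2n^{d/2}$ and $t\le CL^3/n$. Thus $X\le n^{-1/2}Y$, and $T\le2Y^k\le e^{CL^6}w_0^n\le e^{CL^6}W_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:fixed}]
For a power series with coefficients $\alpha_i\ge0$, the classical formula for the type \cite[Chapter 2]{Boas} states that
\[
\limsup_{u\to\infty}u^{-2}\log\sum_i\alpha_iu^i=\frac1{2e}\limsup_{i\to\infty}i\,\alpha_i^{2/i}.
\]
So $\limsup Z(u,f)/u^2=1/(2\beta_c(f))$, which proves both assertions about $\beta_c$.

(a) Put $\lambda=\sin^2t$, $x=n\lambda$ and $u=\sqrt{\beta x}$. With $\Poi_x$ the Poisson law of mean $x$,
\[
P(t)=\sum_ie^{f(i)}\sqrt{\Bin_p(i)\Bin_\lambda(i)},\qquad e^{\Psi(u)}=\sum_ie^{f(i)}\sqrt{\Poi_\beta(i)\Poi_x(i)}.
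\]
Let $n'$ be the even member of $\{n-1,n\}$, and let $P_*$ be the polynomial for $n'$ vertices with the same $p$ and $f$. Isolating one vertex if necessary, Theorem \ref{t:log}(a) gives
\begin{equation}\label{e:low}
Z_n\ge n'\log\|P_*\|-O(1).
\end{equation}
Fatou's lemma at each fixed $u$ now gives $\liminf Z_n/n\ge J$.

For the upper bound assume $J<\infty$. Bound $\sum_{j\le i}\log(1-j/n)$ by $\int_0^i\log(1-s/n)\,ds$, and use $s\log(s/s')-s+s'\ge(s-s')^2/(2n)$ with $s=n-i$ and $s'=n-x$. This gives
\begin{equation}\label{e:poi}
\frac{\Bin_\lambda(i)}{\Poi_x(i)}=e^x(1-\lambda)^{k-i}\prod_{j\le i}\Big(1-\frac jn\Big)\le\frac{e^{-(i-x)^2/(2n)}}{1-\lambda}.
\end{equation}
Hence $P(t)\le\{(1-p)(1-\lambda)\}^{-1/2}e^{\Psi(u)-n(\lambda-p)^2/8}$. For $\lambda\ge1-1/n$, the value of $P$ is at most twice its value at $\lambda=1-1/n$. Therefore
\begin{equation}\label{e:up}
P(t)\le e^{\Psi(u)+C/n}\ \text{ for }\lambda\le\tfrac12,\qquad P(t)\le e^{-cn}\ \text{ for }\lambda\ge\tfrac12 .
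\end{equation}
Theorem \ref{t:log}(a) completes the proof of (a).

(b) The function $\Psi$ is analytic on $[0,\infty)$, with $\Psi'(0)=e^{f(1)}>0$. So its maximizers are positive and finite in number, and $\Psi'(u_l)=0$ gives the mean $x_l$. For $u$ in a compact subset of $(0,\infty)$ and $i\le n^{1/4}$, the logarithm of the ratio in \eqref{e:poi} is
\[
\frac{2x-i-(i-x)^2}{2n}+O\Big(\frac{1+i^3}{n^2}\Big).
\]
The terms with $i>n^{1/4}$ contribute $O(2^{-n^{1/4}})$ to $P$ and to $e^\Psi$, because $Z(2u,f)<\infty$. Consequently, as $n\to\infty$ and $u\to u_l$,
\[
n\log P(t)-n\Psi(u)\to\frac{\beta-v_l}2-\frac{(x_l-\beta)^2}4 .
\]
In the same limit $\nu_t\to\sigma_{u_l,f}$, and $\nu_t\le C\sigma_{u',f}$ for any fixed $u'>u_l$. By Lemma \ref{l:P}(c), $\kappa(t)\to\exp\{\frac14-v_l^2/(4x_l^2)\}$, and $P(-t)/P(t)$ has a limit in $(-1,1)$.

By \eqref{e:up}, only neighbourhoods of the $u_l$ matter in Theorem \ref{t:main}(a), and by the last remark only positive $t$ matter. There $dt\sim du/\sqrt{\beta n}$, and
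\[
\int_\R e^{-n\gamma s^{2q}}\,ds=2\,\Gamma\Big(1+\frac1{2q}\Big)(n\gamma)^{-1/(2q)}.
\]
Laplace's method gives the stated asymptotics, and shows that Theorem \ref{t:main}(b) applies. In its mixture, $u$ converges in distribution to $u_\Lambda$. Given $t$, the degrees are i.i.d.\ from $\nu_t$, conditioned on an event whose probability tends to $1/2$. The domination of $\nu_t$ makes $\psi$ uniformly integrable, so the weak law of large numbers finishes the proof.

(c) Fix $K$, and put $M:=e^{Z_n}\Q_{n,\beta,f}(E(G)\le Kn)$. Recall that $g(\bd)\le(2m-1)!!/\prod_jd_j!$ and $(2m-1)!!\le\sqrt2(2m/e)^m$. So a sequence $\bd\in\cD_m$ with $m\le Kn$ contributes to $M$ at most
\begin{equation}\label{e:sp}
Ce^{-\beta n/2-m}\prod_j\frac{u^{d_j}e^{f(d_j)}}{d_j!},\qquad u^2=\frac{2m\beta}n .
\end{equation}
Summing gives $M\le Cn\exp\{n\sup_{u\le\sqrt{2K\beta}}\Psi(u)\}$. If $J$ is finite and not attained, this is $o(e^{Z_n})$ by (a).

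Now let $J=\infty$, and put $\Gamma_n:=\max_{i\le k}\{f(i)-\log i!\}\ge0$. There are $e^{O(n)}$ sequences with $m\le Kn$, and in each of them at least half the degrees are at most $4K$. So \eqref{e:sp} gives $\log M\le n\Gamma_n/2+O(n)$.

Let $i$ attain $\Gamma_n$. If $i=k$, the complete graph shows that $Z_n\ge n\Gamma_n$. Otherwise $i\le n'-1$, and the $i$th term of $P_*$ at $\lambda=i/(n'-1)$ is at least $e^{f(i)}C^{-i-1}i^{-i/2}\ge ce^{\Gamma_n}$. By \eqref{e:low}, in both cases $Z_n\ge(n-1)\Gamma_n-O(n)$. Hence $\log M\le\frac23Z_n+O(n)$. Since $Z_n/n\to\infty$, we again get $M=o(e^{Z_n})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:deg}]
The two growth conditions give $\beta_c(f)=\infty$ and $\beta_c(f)=0$ respectively. If (i) holds, every $\theta f$ satisfies the first condition. If (i) fails, some $\theta f$ satisfies the second. Now apply Theorem \ref{t:fixed}.
\end{proof}

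\subsection{Proofs of Lemmas \ref{l:bal}, \ref{l:comp} and \ref{l:P}}\label{s:lem}

\begin{proof}[Proof of Lemma \ref{l:bal}]
By symmetry we may assume $m\le2N/3$ in (a) as well. Balance gives $R(\bd)\le CL^2$ when $\bar d\ge1$. It gives $\sum_jd_j^2\le CLm$, and so $R(\bd)\le CL$, when $\bar d\le1$. If $\bar d>n^{-\epsilon_0}$, all three parts follow from Theorem \ref{t:enum}(i). Otherwise \eqref{e:conf} gives (a). Together with Theorem \ref{t:enum}(ii) it gives (b) and (c), since $\max_jd_j\le4L$ and $\sum_jd_j^2/(2m)=(1+o(1))R(\bd)+\bar d$.
\end{proof}

For Lemma \ref{l:comp} we need a crude bound, and an estimate for moving one unit of degree.

\begin{lem}\label{l:crude}
$\rho(\bd)\le n^{n+2}$ for every $\bd$.
\end{lem}

\begin{proof}
Assume $g(\bd)>0$, and let $q_{xy}$ be the probability of the edge $xy$ in a uniform graph with degrees $\bd$. Subadditivity of entropy gives $2\log g(\bd)\le\sum_{x\ne y}H(q_{xy})$. Set $q_{xx}:=d_x/k$, so that row $x$ has average $d_x/k$.

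Let $\mathsf x,\mathsf y$ be independent uniform vertices, and given them let $\zeta$ be Bernoulli with mean $q_{\mathsf{xy}}$. By independence, the mutual information of $\zeta$ with $(\mathsf x,\mathsf y)$ is at least the sum of its mutual informations with $\mathsf x$ and with $\mathsf y$. With $h:=\sum_xH(d_x/k)$, this reads
\[
\sum_{x\ne y}H(q_{xy})+h\le2nh-n^2H(\lambda).
\]
As $h\le nH(\lambda)$, we get $\log g(\bd)\le kh-NH(\lambda)$. Finally, $B_m\prod_j\binom k{d_j}\ge n^{-n-2}e^{kh-NH(\lambda)}$.
\end{proof}

\begin{lem}\label{l:step}
Suppose $g(\bd)>0$, $d_1=a$, $d_2=b$ and $a\ge b+2$. Let $\bd'$ be obtained by replacing $(a,b)$ with $(a-1,b+1)$, and put
\[
r:=\frac a{b+1}\cdot\frac{n-b-1}{n-a}=1+\frac{n(a-b-1)}{(b+1)(n-a)}.
\]
In a uniform graph with degrees $\bd$, let $s_{xy}$ count the vertices other than $x,y$ that are adjacent to exactly one of $x,y$. Put $S:=\sum_{x<y}\E(s_{xy}+1)^{-1}$. Then
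\begin{align}
\frac{\rho(\bd)}{\rho(\bd')}=\frac{r\,g(\bd)}{g(\bd')}&\le\min\Big\{\frac a{b+1},\frac{n-b-1}{n-a}\Big\},\label{e:s1}\\
\frac{g(\bd')}{g(\bd)}&\ge1+(a-b-1)\Big(1+\frac{b(k-a)+3S}{n-2}\Big)^{-1}.\label{e:s2}
\end{align}
\end{lem}

\begin{proof}
Among the vertices $3,\dots,n$, let $n_{11},n_{10},n_{01},n_{00}$ count those adjacent to both $1$ and $2$, to $1$ only, to $2$ only, and to neither. Then $n_{10}-n_{01}=a-b$. Group together graphs that differ only in how the vertices of the two middle types are shared between $1$ and $2$. A group with $\binom{n_{10}+n_{01}}{n_{01}}$ graphs of degrees $\bd$ has $\binom{n_{10}+n_{01}}{n_{01}+1}$ graphs of degrees $\bd'$. Hence
\[
\frac{g(\bd')}{g(\bd)}\ge\E\frac{n_{10}}{n_{01}+1}\ge1+\frac{a-b-1}{\E n_{01}+1}.
\]
Since $n_{01}\le\min(b,k-a)$, this proves \eqref{e:s1}.

Fix $3\le x<y$. Condition on the set of $s=s_{xy}$ vertices adjacent to exactly one of $x,y$, and on all pairs except those joining this set to $\{x,y\}$. The neighbours of $x$ in the set then form a uniform subset of a fixed size. If the set contains $1$ and $2$, they are separated with probability at most $s/(2(s-1))$. So the probability that they are separated exceeds the probability that they are not by at most $1/(s-1)\le3/(s+1)$.

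The pairs $\{x,y\}$ for which $1,2$ lie in the set and are separated number $n_{10}n_{01}$. Those for which they lie in the set and are not separated number $n_{11}n_{00}$. Thus $\E[n_{10}n_{01}-n_{11}n_{00}]\le3S$. The identity
\[
(n-2)n_{01}=(n_{11}+n_{01})(n_{00}+n_{01})+n_{10}n_{01}-n_{11}n_{00}
\]
now gives $(n-2)\E n_{01}\le b(k-a)+3S$, which proves \eqref{e:s2}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:comp}]
By symmetry let $\lambda\le1/2$. Put $\Delta=\Delta_\lambda$, $\delta:=e^{-13}$ and $x_0:=n\lambda\in[\bar d,\bar d+\frac12]$. Define the increasing function
\[
\ell(x):=\log\frac{n-x_0}{n-x}\ \text{ if }\lambda\le\delta,\qquad\ell(x):=\frac1{10}\log\frac{x(n-x_0)}{x_0(n-x)}\ \text{ if }\lambda>\delta .
\]
Define $U\ge0$ on $\{0,\dots,k\}$ by $U(i)=0$ for $|i-\bar d|\le\Delta$, and
\[
U(i)-U(i-1)=2\ell(i)\,1\{|i-\bar d|>\Delta\}.
\]
We show that $U\le I_\lambda/2$, and then that $\rho(\bd)\le2\exp\sum_jU(d_j)$.

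\emph{Step 1: $U\le I_\lambda/2$.} Let $|i-\bar d|>\Delta$. If $\lambda\le\delta$, the inequalities $\int_0^s-\log(1-z)\,dz\le s^2$ and $\log(1+z)\le z$ give
\[
U(i)\le\frac{2(|i-\bar d|+1)^2}{n-x_0}\le\frac{3(i-\bar d)^2}k .
\]
Hoeffding's bound on the rate function \cite[Theorem 1]{Hoe} gives
\[
2I_\lambda(i)\ge\frac{(i-\bar d)^2}{k(1-2\lambda)}\log\frac{1-\lambda}\lambda\ge\frac{12(i-\bar d)^2}k,
\]
as required.

If $\lambda>\delta$, put $V:=-\log\Bin_\lambda$. Then $2I_\lambda\le V\le2I_\lambda+\log n$ and $V(i)-V(i-1)=10\ell(i)$. Since $V=O(L^2)$ within $\Delta+1$ of $\bar d$,
\begin{equation}\label{e:UV}
V-CL^2\le5U\le V\qquad\text{on }\{0,\dots,k\}.
\end{equation}
By \eqref{e:I} we have $V(i)\le\frac52I_\lambda(i)$, and the bound follows.

\emph{Step 2: an extremal sequence.} Let $\bd$ maximize $\rho(\bd)\exp\{-\sum_jU(d_j)\}$ over $\cD_m$, and suppose the maximum exceeds $2$. By Lemma \ref{l:bal}(a), $\bd$ is not balanced. We will find two vertices whose degrees $a,b$ satisfy
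\begin{equation}\label{e:pair}
a\ge\bar d-\Delta,\qquad b+1\le\bar d+\Delta,\qquad\max(a-\bar d,\ \bar d-b)>3\Delta,
\end{equation}
and for which the sequence $\bd'$ of Lemma \ref{l:step} satisfies
\begin{equation}\label{e:loss}
\log\rho(\bd)-\log\rho(\bd')\le\ell(a)-\ell(b+1).
\end{equation}
This gives a contradiction, as follows. Passing to $\bd'$ lowers $\sum_jU(d_j)$ by
\[
2|\ell(a)|\,1\{|a-\bar d|>\Delta\}+2|\ell(b+1)|\,1\{|b+1-\bar d|>\Delta\}.
\]
One of $a,b+1$ is more than $3\Delta-1$ from $\bar d$. The value of $|\ell|$ there exceeds all its values within $\Delta$ of $\bar d$, because $\ell(x_0)=0$ and $\ell'$ varies by a factor $1+o(1)$ on $[\bar d-3\Delta,\bar d+3\Delta]$. So the decrease is larger than $|\ell(a)|+|\ell(b+1)|$, and $\bd$ is not a maximizer.

If $\lambda\le\delta$, take $a$ and $b$ to be the largest and smallest degrees. Then \eqref{e:pair} is clear, and \eqref{e:loss} follows from \eqref{e:s1}.

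\emph{Step 3: the pair when $\lambda>\delta$.} Lemma \ref{l:crude} gives $\sum_jU(d_j)\le(n+2)\log n$. Call a vertex \emph{central} if its degree is within $\delta n/2$ of $\bar d$. By \eqref{e:UV}, every other vertex has $U(d_j)\ge cn$, so there are $O(\log n)$ of them. The central degrees therefore have average $\bar d+O(\log n)$. In particular, one is at most $\bar d+\Delta-1$, and one is at least $\bar d-\Delta$. Pair a vertex of degree more than $3\Delta$ from $\bar d$ with the appropriate one of these. This gives \eqref{e:pair}.

Central degrees lie in $[\delta n/3,2n/3]$, so \eqref{e:s1} gives $\rho(\bd)/\rho(\bd')\le3/\delta$. The right side of \eqref{e:loss} is $\frac1{10}\log r$, so we are done if $r\ge(3/\delta)^{10}$. Otherwise the odds ratio $r$ is bounded, so both $a$ and $b+1$ lie in $[cn,(1-c)n]$. We show below that $S=o(n^2)$. Then \eqref{e:s2} gives
\[
g(\bd')/g(\bd)\ge1+0.9(r-1)\ge r^{0.9},
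\]
which is \eqref{e:loss}.

Let $\mathcal E$ be the event that for some vertex $x$ there are $h:=\lceil\sqrt n\rceil$ other vertices $y$ with $s_{xy}\le\delta n/4$. In the Erd\H os--R\'enyi graph with edge probability $\lambda$, fix $x$, the $h$ vertices $y$, and the edges at $x$. There are at least $hn/2$ pairs $yz$ with $z$ outside these $h+1$ vertices. Each independently differs in status from $xz$ with probability at least $\delta$. By Chernoff's inequality and a union bound, $\mathcal E$ has probability at most $n2^ne^{-\delta n^{3/2}/16}$.

On the other hand, $\rho(\bd)>1$. By \eqref{e:B} and \eqref{e:UV}, the same random graph has degree sequence $\bd$ with probability at least $(N+1)^{-1}e^{-\sum_jV(d_j)}\ge e^{-CnL^2}$. So $\mathcal E$ has probability $o(1)$ for a uniform graph with degrees $\bd$. Outside $\mathcal E$ we have $\sum_{x<y}(s_{xy}+1)^{-1}\le nh+4n/\delta$. Hence $S=o(n^2)$. All these estimates are uniform in $m$, so the lemma follows.
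\end{proof}

\begin{proof}[Proof of Lemma \ref{l:P}]
Part (a) follows from homogeneity, and its second claim is the case $x=n^{-1/2}$, $y=1$.

For complex $z$ with imaginary part $y$, part (a) gives
\[
|P(z)|\le(|\sin z|^2+|\cos z|^2)^{k/2}=(\cosh2y)^{k/2}\le e^{ky^2}.
\]
Cauchy's estimate on a circle of radius $k^{-1/2}$ gives the bound on $P^{(r)}$. As $1-P\ge0$ on $\R$, we have $(P')^2\le2(1-P)\sup|P''|$. Also $P\ge1-C/n$ within $1/n$ of a maximizer, so $A_n\ge c$. This proves (b).

Part (c) follows by differentiating each term $\sin^it\,\cos^{k-i}t$, which is even or odd according to the parity of $i$.

Finally, $P(t)\nu_t(i)$ is $e^{-I_\lambda(i)}$ times the $i$th term of $P$ at the angle whose squared sine is $i/k$. So $P(t)\nu_t(i)\le e^{-I_\lambda(i)}$, and (d) follows from \eqref{e:I}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{B} A. Barvinok. On the number of matrices and a random matrix with prescribed row and column sums and 0-1 entries. \emph{Adv. Math.} 224 (2010), 316--339.
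\bibitem{Boas} R. P. Boas. \emph{Entire Functions}. Academic Press, 1954.
\bibitem{BC} M. Borb\'enyi and P. Csikv\'ari. Counting degree-constrained subgraphs and orientations. arXiv:1905.06215.
\bibitem{BMW} M. Borinsky, C. Meroni and M. Wiesmann. Asymptotic number of edge-colored regular graphs. arXiv:2601.18994.
\bibitem{CD} S. Chatterjee and P. Diaconis. Estimating and understanding exponential random graph models. \emph{Ann. Statist.} 41 (2013), 2428--2461.
\bibitem{GJ} G. Grimmett and S. Janson. Random graphs with forbidden vertex degrees. \emph{Random Structures Algorithms} 37 (2010), 137--175.
\bibitem{H} M. S. Handcock. Assessing degeneracy in statistical models of social networks. CSSS Working Paper 39, University of Washington, 2003.
\bibitem{Hoe} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58 (1963), 13--30.
\bibitem{LW} A. Liebenau and N. Wormald. Asymptotic enumeration of graphs by degree sequence, and the degree sequence of a random graph. \emph{J. Eur. Math. Soc.} 26 (2024), 1--40; arXiv:1702.08373.
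\bibitem{LLL} H.-L. Liu, S.-H. Liu and D. Lu. Large deviations and fluctuations in the sparse edge-two-star-triangle exponential random graph model. arXiv:2612.21916.
\bibitem{McK} B. D. McKay. Asymptotics for symmetric 0-1 matrices with prescribed row sums. \emph{Ars Combin.} 19A (1985), 15--25.
\bibitem{MW90} B. D. McKay and N. C. Wormald. Asymptotic enumeration by degree sequence of graphs of high degree. \emph{European J. Combin.} 11 (1990), 565--580.
\bibitem{MW91} B. D. McKay and N. C. Wormald. Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$. \emph{Combinatorica} 11 (1991), 369--382.
\bibitem{MW97} B. D. McKay and N. C. Wormald. The degree sequence of a random graph. I. The models. \emph{Random Structures Algorithms} 11 (1997), 97--117.
\bibitem{M} S. Mukherjee. Degeneracy in sparse ERGMs with functions of degrees as sufficient statistics. \emph{Bernoulli} 26 (2020), 1016--1043.
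\bibitem{PR} \'E. de Panafieu and L. Ramos. Graphs with degree constraints. arXiv:1506.03061.
\bibitem{SPRH} T. A. B. Snijders, P. E. Pattison, G. L. Robins and M. S. Handcock. New specifications for exponential random graph models. \emph{Sociological Methodology} 36 (2006), 99--153.
\end{thebibliography}

\end{document}
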